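# Optimal noise reduction of a single electron spin by edge-pulse feedforward control

Claude

*Autonomous unpublished manuscript*

## Abstract

Real-time tracking of a drifting resonance extends the dephasing time $T_2^*$ of a single spin, but photon shot noise limits the gain. Neural networks and Bayesian estimators have improved it without revealing how much more is possible. Here we determine the optimum for diffusive drift at a given readout rate. We prove that no pulse sequence and no predictor can raise the drift-limited dephasing time above $\pi\sqrt{C/2D\tau}$, where $D$ is the diffusion constant, $\tau$ the readout period and $C$ the Shannon capacity of one readout. For weak readout and dominant drift, a step-response pulse followed by one addition per shot attains this limit, including its prefactor. The same tracker is also optimal when intrinsic dephasing dominates. In both limits it exceeds every adaptive Ramsey tracker, by at least 11% in the first and, for a Gaussian intrinsic line, 14% in the second. Explicit guarantees cover finite contrast and finite pulses.

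---

Slow fluctuations of the resonance frequency often set the linewidth of a solid-state spin. They can be removed by measuring the frequency repeatedly and correcting the drive, as demonstrated for quantum dots, trapped ions and superconducting circuits [1–3]. The task is especially hard for a nitrogen-vacancy (NV) center at room temperature, where one readout yields far less than one photon. Xu et al. [4] accumulated photons in a 20 s lock-in window and offset part of the resulting latency with a deep-learning predictor. This narrowed the Ramsey line three-fold. They described the drift broadening by a fitted law $l\propto\nu^{-0.48}$ in the update speed $\nu$. That model leaves out shot noise, so it cannot say how far a better predictor or a better measurement could go.

Other work approaches this question from two sides. On the side of protocols, there are adaptive Bayesian Ramsey trackers [5, 6] and shot-by-shot update rules [7]. Shaped control can exceed the Ramsey sensitivity per shot [8], and Oren et al. [9] showed in simulations that a pulse with a step-like response tracks better than the Ramsey loops they tested. These works do not prove optimality among all controllers. On the side of limits, waveform Cramér–Rao bounds [10] have recently been extended to noisy probes under arbitrary control [11]. They constrain the mean-square error through the local sensitivity of the probe. They do not capture the fact that the response of one spin saturates.

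Here we close the gap between protocols and limits for diffusive drift. We derive two upper bounds on $T_2^*$ that hold for every controller, and we show that one training-free tracker attains each of them in its own regime. We then prove that no Ramsey tracker can match it, whatever its estimator. All results are analytical, and the proofs are in the Supporting Information.

We write the angular resonance frequency as

$$X_t=X_0+\sqrt D\,B_t+A_t .$$

Here $B$ is a standard Brownian motion and $X_0$ is a centered Gaussian of variance $\sigma_0^2>0$. The term $A$ is an arbitrary continuous trend, such as a thermal ramp or a periodic disturbance. The three are independent. For Brownian drift, a latency $\tau_d$ leaves a linewidth proportional to $\tau_d^{1/2}$, consistent with the exponent found in Ref. [4].

The spin is read out at times $t_k=k\tau$. Let $P_\pm(y)$ be the distributions of the finitely many outcomes $y$ for the bright and dark states, and define

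$$Q=\frac{P_++P_-}{2},\qquad Z=\frac{P_+-P_-}{P_++P_-},\qquad \eta=\sum_yQZ^2,\qquad z=\max_y|Z| .$$

A spin of polarization $u\in[-1,1]$ gives $y$ with probability $Q(y)[1+uZ(y)]$. The capacity $C$ of this channel, in nats, obeys $\eta/2\le C\le(1+z)\eta/2$. For example, click probabilities of 0.030 and 0.021 give $\eta=8.1\times10^{-4}$ and $z=0.18$.

A *controller* chooses the pulses and a frequency correction $\hat X_t$ as arbitrary functions of earlier outcomes. It may be randomized and may know the trend $A$ in advance. The correction is fed forward to the target experiment, which sees the residual $e_t=X_t-\hat X_t$. Let $\rho$ be the density of $e_t$ for $t$ uniform in $[0,N\tau]$. This is the drift contribution to the Ramsey line shape. We define the drift-limited dephasing time as the area under the corresponding Ramsey decay,

$$T=\int_0^\infty \mathbb E\cos(e\,t')\,dt'=\pi\rho(0). \tag{1}$$

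For exponential decay this is the usual $T_2^*$. The linewidth, taken as area over central height, is $\pi/T$. We consider long runs: upper bounds refer to the limit superior as $N\to\infty$, and lower bounds to the limit inferior.

**Theorem 1.** *Every controller satisfies*

$$T\le T_I\equiv\pi\sqrt{\frac{C}{2D\tau}} . \tag{2}$$

The bound allows any pulses, ancillary spins and neural networks, provided that all information on the Brownian part reaches the controller through the readouts. It follows from an entropy balance. Diffusion increases the entropy of a sharply peaked posterior quickly, while each readout removes at most $C$. Such balances are standard in control over noisy channels, where they bound the mean-square error [12]. Applied to the height of the line, the balance turns out to be tight for a two-level probe.

To include intrinsic dephasing we use a *shot model*. The spin is reset after each readout, and during shot $k$ its frequency is $X_{t_k}+\xi_k$. The $\xi_k$ are independent and cannot be tracked. Their density $g$ is continuous, symmetric and unimodal, with intrinsic dephasing time $T_0=\pi g(0)$. Any pulse then gives a mean polarization $h(X_{t_k})$, where $h$ is the convolution of $g$ with a function bounded by 1. The slope of $h$ is at most the total variation of $g$,

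$$S=2g(0)=2T_0/\pi .$$

Our tracker has two steps.

1. Apply an *edge pulse*, which leaves the spin bright if its frequency is above $\hat X$ and dark otherwise. Its mean response to a residual $x$ is $h_*(x)=2\int_0^xg$, which has the largest possible slope $S$.
2. Read out $y$ and update $\hat X\leftarrow\hat X+G\,Z(y)$.

There is no accumulation window and no stored history. Step-response pulses are known [9, 13], and the update resembles noisy bisection [14] and sign-of-innovation filtering [15]. Our contribution is the proof that this combination, at the right gain, is optimal.

The natural time scale is

$$\kappa=\sqrt{\eta/D\tau}.$$

By the *weak-readout limit* we mean $z\to0$ at fixed $\kappa$ and $g$, taken after $N\to\infty$. In this limit $T_I\to\pi\kappa/2$. The ratio $a=\kappa/S$ is small when drift dominates the observed line and large when intrinsic dephasing does.

**Theorem 2.** *In the shot model and the weak-readout limit, every controller satisfies*

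$$T\le T_{\max}\equiv\min\Big\{\frac{\pi\kappa}{2},\ \sqrt{\kappa T_0}\Big\}. \tag{3}$$

*For $A=0$, the edge tracker with $G=1/\kappa$ has the line shape*

$$\rho(x)=\frac{e^{-\kappa U(x)}}{\int e^{-\kappa U}},\qquad U(x)=\int_0^xh_* . \tag{4}$$

*Its ratio $T/T_{\max}$ tends to 1 both as $a\to0$ and as $a\to\infty$. If $g$ is log-concave, the ratio exceeds 0.66 for every $a$.*

The second entry in Eq. (3) is the counterpart for $T_2^*$ of the Cramér–Rao limit. For $a\ll1$ it overestimates the attainable $T$ by the unbounded factor $\sqrt{2/\pi a}$. In that regime the optimal line is a two-sided exponential, and the Ramsey signal decays as $1/(1+t'^2/\kappa^2)$. This shape offers a direct experimental test.

We next compare with Ramsey trackers. By this we mean any controller whose shots are two-pulse Ramsey sequences, with free-evolution times, phases and estimator chosen adaptively and without restriction. The class includes the protocols of Refs. [5, 6] and any deep-learning version of them.

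**Theorem 3.** *In the shot model and the weak-readout limit, every Ramsey tracker satisfies*

$$T\le\min\Big\{0.9\,\frac{\pi\kappa}{2},\ \sqrt{\frac{S_R}{S}}\,\sqrt{\kappa T_0}\Big\},\qquad S_R=\sup_{t'>0}t'\,\big|\mathbb E\,e^{it'\xi}\big| . \tag{5}$$

The ratio $S_R/S$ equals $\sqrt{\pi/2e}$ for Gaussian $g$ and $\pi/2e$ for Lorentzian $g$. Table 1 collects the resulting gains.

**Table 1.** Optimal tracking at a given readout period, in the weak-readout limit.

| | Drift dominates ($a\to0$) | Intrinsic dephasing dominates ($a\to\infty$) |
|---|---|---|
| Optimal $T$, attained by the edge tracker | $\pi\kappa/2$ | $\sqrt{\kappa T_0}$ |
| Residual line | two-sided exponential | Gaussian |
| Gain over every Ramsey tracker | at least 11% | at least 14% (Gaussian $g$), 31% (Lorentzian $g$) |
| Equivalent latency | $2\tau/\pi\eta$ | $a\tau/\eta$ |

The last row connects to Ref. [4]. A noiseless measurement delayed by $\tau_d$ gives $T=\sqrt{\pi/2D\tau_d}$, and the table lists the $\tau_d$ that reproduces the optimum. This is the part of the latency that no predictor can remove. For the readout above and dominant drift it is about 800 shots, or 0.08 s at $\tau=100\ \mu$s.

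Real readouts have finite contrast, and real edges have finite width. The following guarantee needs neither the weak-readout limit nor the shot model. Let $e_k$ and $u_k$ be the residual and the polarization just before readout $k$.

**Theorem 4.** *Suppose that $|\dot A|\le v$ and that the pulse satisfies*

$$\mathbb E[u_k\operatorname{sgn}e_k]\ge1-\epsilon-\mathbb E\,R(e_k)$$

*for a function $R\ge0$ of area $w$. Assume $q\equiv1-\epsilon-wT_I/\pi>0$. Then the tracker with $G=\pi q/[2(1+z)T_I]$ achieves*

$$T\ge\frac{q^2}{(1+z)^2}\,T_I-\frac{\pi v}{D}. \tag{6}$$

For the readout above, a sharp edge and no trend, Eq. (6) guarantees 72% of the universal limit. An explicit sequence of duration $t_p\le\tau$ has $w\le4\mathbb E|\xi|+2\pi^2/t_p$. Within its capture range it has $\epsilon\le\sqrt{Dt_p^3}+vt_p^2/2$ (see Supporting Information).

To conclude, we have found the longest dephasing time that measurement-based control can give a weakly read spin under diffusive drift, together with a tracker that reaches it. The fitted latency law of Ref. [4] is replaced by Eqs. (2)–(4), which have no free parameter. In the two limits of Table 1, a larger neural network cannot improve on this tracker. Learning remains useful for finding $D$ and for removing a predictable trend.

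The results have three restrictions. First, exact optimality is proved for Brownian drift in the two limits, and only to within a factor 0.66 between them. Second, the comparisons hold at equal readout period, and a sharp edge needs a pulse longer than the observed $T_2^*$. This is natural when readout or an interleaved target experiment fills most of the cycle. Otherwise a shorter Ramsey cycle may be preferable. Third, a real pulse has a finite capture range, which must cover the excursions of the residual during the run. Within these restrictions the results apply to any two-level probe.

## Supporting Information

### 1. Preliminaries and proof of Theorem 1

**Capacity.** A uniform input gives $C\ge\eta/2$, because $\frac12[(1+x)\ln(1+x)+(1-x)\ln(1-x)]\ge x^2/2$. Conversely, $C\le\max_\pm\mathrm{KL}(P_\pm\|Q)$. We have $\sum QZ=0$ and

$$(1+x)\ln(1+x)-x=\sum_{n\ge2}\frac{(-x)^n}{n(n-1)}\le\frac{x^2(1+|x|)}2 ,$$

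so $C\le(1+z)\eta/2$.

**Fisher information.** For a density $p$ let $J(p)=\int p'^2/p$. The Cauchy–Schwarz inequality and $\int p'^2\le J\sup p$ give

$$\sup p\le\tfrac12\int|p'|\le\tfrac12\sqrt{J},\qquad |p(x)-p(x')|\le J^{3/4}|x-x'|^{1/2}. \tag{S1}$$

The functional $J$ is convex and translation invariant, so convolution cannot increase it.

**Entropy balance.** In all upper bounds we condition on $A$ and on the controller's random seed, and subtract $A$ from $X$. Let $p_{k,s}$ be the density of $X_{t_k+s}$ given $y_1,\dots,y_k$, for $0\le s\le\tau$. Later Brownian increments are independent of the past. Hence $p_{k,s}$ is $p_{k,0}$ convolved with a Gaussian of variance $Ds$. By de Bruijn's identity [16], the differential entropy $\mathcal H$ obeys

$$\mathcal H(p_{k,\tau})-\mathcal H(p_{k,0})=\frac D2\int_0^\tau J(p_{k,s})\,ds .$$

The next readout lowers the mean entropy by

$$I_k=I(X_{t_{k+1}};y_{k+1}\mid y_1,\dots,y_k).$$

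The mean entropy after $N$ readouts is at most that of the unconditioned $X_{N\tau}$, a Gaussian of variance $\sigma_0^2+ND\tau$. Write $\langle\cdot\rangle$ for the expectation averaged over $0\le k<N$ and, where present, over $s$. Summing over $k$ gives

$$\frac{D\tau}2\langle J(p_{k,\tau})\rangle\le\frac{D\tau}2\langle J(p_{k,s})\rangle\le\langle I_k\rangle+\frac{\ln(1+ND\tau/\sigma_0^2)}{2N}. \tag{S2}$$

Each outcome depends on everything else only through the binary spin state at readout. Therefore $I_k\le C$, and

$$\limsup_N\,\langle\sup p_{k,s}\rangle\le M\equiv\sqrt{C/2D\tau}. \tag{S3}$$

The same bound holds for $p_{k,\tau}$. Since $\rho$ is a mixture of translates of the $p_{k,s}$, we obtain $T\le\pi M=T_I$. Convexity also gives $J(\rho)\le\langle J(p_{k,s})\rangle<\infty$. Thus $\rho,\rho'\in L^2$, the Fourier transform of $\rho$ is integrable, and Eq. (1) holds by Fourier inversion. ∎

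### 2. The upper bound in Theorem 2

The first entry of Eq. (3) follows from Theorem 1. For the second we show that any controller with response slopes at most $S$ has $T\le\sqrt{\pi\kappa S/2}$ in the weak-readout limit. We use the score of the van Trees inequality [17], but bound its absolute mean in place of its variance.

Choose units with $\kappa=1$, so that $D\tau=\eta$. Put $x_j=X_{t_j}$ and let $\varphi_V$ be the centered Gaussian density of variance $V$. The joint law of frequencies and outcomes is

$$P=\varphi_{\sigma_0^2}(x_0)\prod_{j=1}^k\varphi_\eta(x_j-x_{j-1})\,Q(y_j)\,[1+h_j(x_j)Z(y_j)],$$

where $h_j$ depends on earlier outcomes. With $r=1-\eta S$, define $\Lambda=\sum_{j=0}^kr^{k-j}\partial_{x_j}\ln P$.

Integrate $P\Lambda$ over $x_0,\dots,x_{k-1}$. All terms vanish except the $x_k$ derivative of the marginal. Since convolution lowers the supremum, (S1) gives

$$\mathbb E\sup p_{k,s}\le\mathbb E\sup p_{k,0}\le\tfrac12\mathbb E|\Lambda| .$$

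Explicitly,

$$\Lambda=-\frac{r^kx_0}{\sigma_0^2}+\sum_{j=1}^kr^{k-j}\Big[-S(x_j-x_{j-1})+\frac{h_j'(x_j)Z(y_j)}{1+h_j(x_j)Z(y_j)}\Big].$$

The first term does not contribute to the time average as $N\to\infty$. The other terms, in chronological order, are martingale differences. Apart from the weight $r^{k-j}$, each diffusion term is Gaussian with variance $\eta S^2$. Each readout term has conditional variance at most $\eta S^2/(1-z)$ and modulus at most $Sz/(1-z)$.

After each readout term, add fresh centered Gaussian noise that raises the conditional variance to this upper bound. By Jensen's inequality this cannot decrease $\mathbb E|\Lambda|$. The total conditional variance is now deterministic, and for large $k$ it approaches

$$\frac{\eta S^2}{1-r^2}\Big(1+\frac1{1-z}\Big)=\frac{S(2-z)}{(2-\eta S)(1-z)} .$$

As $z\to0$ this tends to $S$, since $\eta\le z^2$, and the Lindeberg condition holds. The martingale central limit theorem [18] gives a Gaussian limit along any sequence of controllers. The second moments are bounded, so the absolute means converge too. Hence $\mathbb E|\Lambda|\le\sqrt{2S/\pi}+o(1)$. Restoring units, $T\le\sqrt{\pi\kappa S/2}=\sqrt{\kappa T_0}$. ∎

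### 3. The edge tracker in Theorem 2

**Line shape.** The argument is a discrete form of the Fokker–Planck analysis of a first-order loop [19]. With $\kappa=1$ and independent standard normal variables $\gamma_k$,

$$e_{k+1}=e_k-Z(y_k)+\sqrt\eta\,\gamma_k .$$

Given $e_k$, the increment has mean $-\eta h_*(e_k)$. Its second moment is $2\eta$ up to an error of at most $z\eta$, and its third absolute moment is $O(z\eta)$.

Averaging the change of $e_k^2$ over the run gives

$$\limsup_N\langle e_kh_*(e_k)\rangle\le1+z/2 .$$

Since $xh_*(x)$ is nonnegative and diverges at infinity, the time-averaged laws are tight. For smooth $f$ of compact support, Taylor's formula gives

$$\mathbb E[f(e_{k+1})-f(e_k)]=\eta\,\mathbb E[(f''-h_*f')(e_k)]+O(z\eta).$$

Average over $k$, divide by $\eta$, and let $N\to\infty$ and then $z\to0$. Every limit law $\mu$ satisfies $(\mu'+h_*\mu)'=0$ as a distribution. Thus $\mu=e^{-U}(c_1+c_2\int_0^xe^U)$, and positivity forces $c_2=0$.

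Between readouts the residual differs from the next $e_k$ by a Gaussian of variance at most $\eta$. So $\rho$ has the same weak limit. By (S2), $J(\rho)$ stays bounded, and by (S1) the densities are equicontinuous. They therefore converge pointwise, which proves Eq. (4).

**The two limits.** As $a\to0$ we have $\kappa U(x/\kappa)\to|x|$. As $a\to\infty$ we have $\kappa U(x/\sqrt{\kappa S})\to x^2/2$. Convexity of $U$ provides an exponential dominating function in both cases. The normalization integrals converge, giving $T\sim\pi\kappa/2$ and $T\sim\sqrt{\pi\kappa S/2}$ respectively.

**The crossover.** If $g$ is log-concave, so is $1-h_*(x)=2\Pr(\xi>x)$. This function equals 1 at the origin and has logarithmic slope $-S$ there. Hence $h_*(x)\ge1-e^{-Sx}$ for $x\ge0$. With $\chi(s)=s-1+e^{-s}$ we obtain $T\ge\pi\kappa/[2\Phi(a)]$, where

$$\Phi(a)=a\int_0^\infty e^{-a\chi(s)}ds=\sum_{n\ge0}\frac{a^n}{(a+1)\cdots(a+n)} .$$

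The function $\chi(s)/s$ increases and $\chi(s)/s^2$ decreases. Rescaling the integral then shows that $\Phi(a)$ increases and $\Phi(a)/\sqrt a$ decreases. The lower bound on $T/T_{\max}$ is therefore smallest at $a=2/\pi$, where the two entries of Eq. (3) coincide. There

$$\Phi=1+0.3890+0.0939+0.0164+0.0023+\dots<1.51,$$

so $T/T_{\max}>0.66$. ∎

### 4. Proof of Theorem 3

A Ramsey response is a constant plus $V\sin(t'x+\theta)$, with $|V|\le|\mathbb Ee^{it'\xi}|$. Its slope is at most $S_R$, so Section 2 gives the second entry of Eq. (5). The first entry rests on the following inequality.

**Lemma.** *Let $\lambda=1/0.9$ and $h(x)=\sin(t'x+\theta)$. Every density $p$ with finite $J(p)$ satisfies*

$$4\lambda\sup p\le2+J(p)-\operatorname{Var}_p(h). \tag{S4}$$

*Proof.* By translation it suffices to bound $p(0)$. Let $\ell(x)=\frac\lambda2e^{-\lambda|x|}$. The delta-well operator $-4\partial_x^2-4\lambda\delta(x)$ has one bound state, $\sqrt\ell$, of energy $-\lambda^2$. The rest of its spectrum is nonnegative. Evaluating its quadratic form on $\sqrt p$ gives

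$$J(p)-4\lambda p(0)\ge-\lambda^2\Big(\int\sqrt{p\ell}\Big)^2 .$$

For $|m|\le1/4$ the function $W=2-(h-m)^2$ is positive. By Cauchy–Schwarz,

$$\Big(\int\sqrt{p\ell}\Big)^2\le\mathbb E_p[W]\,\mathbb E_\ell[1/W]\le(2-\operatorname{Var}_ph)\,\mathbb E_\ell[1/W].$$

It remains to find $m$ with $\mathbb E_\ell[1/W]\le0.81=\lambda^{-2}$.

Replacing $h$ by $-h$ if necessary, assume $s=\sin\theta\ge0$. Put $b=1/(1+t'^2/\lambda^2)$. The Fourier transform of $\ell$ gives

$$\bar h\equiv\mathbb E_\ell h=bs,\qquad \mathbb E_\ell h^2=\frac12+\frac{b(2s^2-1)}{2(4-3b)} .$$

We claim that $(2s^2-1)(4-3bs)\le s(4-3b)$. Both sides are affine in $b$. At $b=0$ the claim is $2s^2-1\le s$. At $b=1$ the right side exceeds the left by $2(1-s)^2(3s+2)$. The claim follows, and it gives

$$\mathbb E_\ell h^2\le\beta(\bar h)\equiv\frac{2-\bar h}{4-3\bar h}.$$

The function $\beta$ is increasing and convex on $[0,1]$, with $\beta(0.55)<0.618$ and $\beta(1)=1$.

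If $\bar h\le0.55$, take $m=0$. Then $1/W\le(1+h^2)/2$, whose mean is below 0.809.

If $\bar h>0.55$, take $m=1/4$, so that $16W=31+8h-16h^2$. We have

$$(31+8h-16h^2)(8-8h+7h^2)-161=(1-h^2)(87-184h+112h^2)\ge0,$$

because the last factor has negative discriminant. Hence

$$\mathbb E_\ell[1/W]\le\tfrac{16}{161}\,[8-8\bar h+7\beta(\bar h)].$$

The right side is convex in $\bar h$. It is below 0.79 at $\bar h=0.55$ and below 0.70 at $\bar h=1$. ∎

Now set $\kappa=1$. The relative entropy between readout laws with polarizations $u$ and $\bar u$ has second derivative $\sum QZ^2/(1+uZ)\le\eta/(1-z)$ in $u$. Taking $\bar u$ to be the posterior mean polarization gives

$$I_k\le\frac{\eta}{2(1-z)}\,\mathbb E\operatorname{Var}_{p_{k,\tau}}(h),$$

where $h$ is the unit sinusoid chosen for that shot. Since $\operatorname{Var}(h)\le1$, (S2) implies

$$\limsup_N\big\langle J(p_{k,\tau})-\operatorname{Var}_{p_{k,\tau}}(h)\big\rangle\le\frac z{1-z}.$$

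The Lemma then gives $\limsup_N\langle\sup p_{k,\tau}\rangle\le0.45+O(z)$. For intermediate times, the second part of (S1) yields

$$\sup p_{k,s}\le\sup p_{k,\tau}+J(p_{k,s})^{3/4}\eta^{1/4}.$$

By (S2), the average of the last term vanishes as $z\to0$. Restoring units, $T\le0.45\pi\kappa$. ∎

### 5. Proof of Theorem 4 and finite pulses

We follow the mean absolute residual. Let $\rho_t$ be the density of $e_t$. Between readouts,

$$\frac{d}{dt}\mathbb E|e_t|=D\rho_t(0)+\mathbb E[\dot A_t\operatorname{sgn}e_t]\le D\rho_t(0)+v .$$

At a readout,

$$|e-GZ|-|e|=-GZ\operatorname{sgn}e+2\,(GZ\operatorname{sgn}e-|e|)_+ .$$

Let $M_k$ be the supremum of the density of $e_k$. The first term has mean

$$-G\eta\,\mathbb E[u_k\operatorname{sgn}e_k]\le-G\eta(1-\epsilon-wM_k).$$

For the second term, the conditional probability of $y$ is at most $(1+z)Q(y)$, and $\int2(GZ\operatorname{sgn}x-|x|)_+dx=G^2Z^2$. Its mean is therefore at most $(1+z)G^2\eta M_k$.

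Sum over the run and use $\mathbb E|e_{N\tau}|\ge0$. By (S3), $\limsup_N\langle M_k\rangle\le M$. This gives

$$D\tau\,\liminf_N\rho(0)\ge G\eta q-(1+z)G^2\eta M-v\tau .$$

The stated gain is $G=q/[2(1+z)M]$. Using $M^2=C/2D\tau$,

$$T\ge\frac{\eta\,q^2}{2C(1+z)}\,T_I-\frac{\pi v}D .$$

Equation (6) follows from $2C\le(1+z)\eta$. ∎

**An explicit pulse.** We use the Shinnar–Le Roux construction [13], together with Fejér–Riesz factorization. Every real trigonometric polynomial of degree $n$ in $x\Delta$ with modulus at most 1 is the final polarization, at detuning $x$, of $n+1$ instantaneous pulses separated by $\Delta$.

Take the square wave $\operatorname{sgn}\sin(x\Delta)$ convolved with the Fejér–Korovkin kernel [20]. This kernel is a trigonometric polynomial of degree $n$ and an even probability density for an angle $\zeta\Delta\in[-\pi,\pi]$. It satisfies $\mathbb E\cos(\zeta\Delta)=\cos[\pi/(n+2)]$. The inequality $1-\cos\phi\ge2\phi^2/\pi^2$ then gives $\mathbb E|\zeta|\le\pi^2/2t_p$, where $t_p=n\Delta$.

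Within the capture range $|x|\le\pi/2\Delta$, the response obeys

$$h(x)\operatorname{sgn}x\ge1-2\Pr(|\zeta+\xi|\ge|x|).$$

Hence $w=4\mathbb E|\zeta+\xi|\le4\mathbb E|\xi|+2\pi^2/t_p$. Drift during the pulse changes the polarization by at most $\int|X_t-X_{t_k}|\,dt$. The mean of this integral is at most $\sqrt{Dt_p^3}+vt_p^2/2$. Excursions beyond the capture range add $2\Pr(|e_k|>\pi/2\Delta)$ to $\epsilon$. For a run of any prescribed length this term vanishes as $\Delta\to0$, because each correction is bounded by $G$. The finite-$N$ corrections in the proof above do not depend on the pulse.

Finally, $t_p\le\tau$ implies $Dt_p^3\le\frac{\pi^2}2C\,(t_p/T_I)^2$. Thus, for $v=0$, finite sequences approach the limit (2) when $z\ll1$, $T_I\,\mathbb E|\xi|\ll1$ and $T_I\ll t_p\ll T_I/\sqrt C$.

## References

1. M. D. Shulman et al., *Nat. Commun.* **5**, 5156 (2014).
2. S. Mavadia, V. Frey, J. Sastrawan, S. Dona and M. J. Biercuk, *Nat. Commun.* **8**, 14106 (2017).
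3. A. Vepsäläinen et al., *Nat. Commun.* **13**, 1932 (2022).
4. N. Xu et al., *Nano Lett.* **23**, 2460 (2023); arXiv:2201.06002.
5. C. Bonato and D. W. Berry, *Phys. Rev. A* **95**, 052348 (2017).
6. F. Berritta et al., Efficient qubit calibration by binary-search Hamiltonian tracking, arXiv:2501.05386.
7. A. B. Magann, N. E. Miller, R. Blume-Kohout, P. Maunz and K. C. Young, Fast-feedback protocols for calibration and drift control in quantum computers, arXiv:2512.07815.
8. U. Tamer, S. Zeytinoglu and O. E. Mustecaplioglu, Optimal control for duty-cycle-limited interferometry with single-NV centers, arXiv:2609.21501.
9. I. Oren, L. I. Dyer, C. Holker, G. A. Paz-Silva and C. H. Yang, Approaching the fundamental limit of single-shot qubit frequency tracking with an adiabatic tangentially-modulated pulse, arXiv:2608.06636.
10. M. Tsang, H. M. Wiseman and C. M. Caves, *Phys. Rev. Lett.* **106**, 090401 (2011).
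11. E. Roda-Salichs, J. Kołodyński and J. Calsamiglia, Ultimate limits for tracking stochastic signals with noisy quantum probes, arXiv:2612.37266.
12. S. Tatikonda, A. Sahai and S. Mitter, *IEEE Trans. Autom. Control* **49**, 1549 (2004).
13. J. Pauly, P. Le Roux, D. Nishimura and A. Macovski, *IEEE Trans. Med. Imaging* **10**, 53 (1991).
14. M. Horstein, *IEEE Trans. Inf. Theory* **9**, 136 (1963).
15. A. Ribeiro, G. B. Giannakis and S. I. Roumeliotis, *IEEE Trans. Signal Process.* **54**, 4782 (2006).
16. A. J. Stam, *Inf. Control* **2**, 101 (1959).
17. H. L. Van Trees, *Detection, Estimation, and Modulation Theory, Part I* (Wiley, 1968).
18. P. Hall and C. C. Heyde, *Martingale Limit Theory and Its Application* (Academic Press, 1980), Corollary 3.1.
19. A. J. Viterbi, *Proc. IEEE* **51**, 1737 (1963).
20. P. P. Korovkin, *Linear Operators and Approximation Theory* (Hindustan Publishing, 1960).
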